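# Jointly Optimal Paging and Registration Is Undecidable for Symmetric Random Walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mobile station performs a random walk on the integers, and a cellular network tracks it by paging and registration. Simple threshold policies are known to be jointly optimal if the step distribution is symmetric and unimodal. This paper shows that once unimodality is dropped, no algorithm can find jointly optimal policies. For every rational discount factor and call probability there is a fixed finite set of steps such that, given symmetric rational probabilities on this set and a registration cost, it is undecidable whether a given eventually periodic pair of policies is jointly optimal. Even the first two registration decisions of an optimal pair cannot be computed. The proof uses a rearrangement inequality to solve one special walk exactly, and then perturbs that walk so that its optimal policies multiply prescribed matrices.

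Two examples complete the picture. Individually optimal policies can be worse than jointly optimal ones by an arbitrarily large factor, even for unimodal walks. For general Markov motion, approximating the minimum cost within a factor below 53/52 is NP-hard.

## I. INTRODUCTION

A cellular network can learn the position of a mobile station (MS) in two ways. It can search for the MS when a call arrives, which is *paging*, or the MS can announce its position, which is *registration*. Both are costly, and the two policies are coupled. The best search order depends on what the silence of the MS implies, and the best time to register depends on the search order.

Each policy is easy to optimize when the other is fixed [2], [3]. Hajek, Mitzel, and Yang [1] took up the joint problem. They reduced it to a dynamic program over conditional distributions, and showed that decisions need only depend on the last report, its age, and the current state. They proposed an alternating algorithm, which finds individually optimal pairs. They also solved the joint problem for symmetric unimodal random walks, using majorization. Three questions were left open: how to compute jointly optimal policies in general, which other motion models can be solved, and how far from optimal an individually optimal pair can be.

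The same methods became standard in remote estimation, where symmetry and unimodality again lead to threshold policies [4]–[7]. For general finite Markov sources, Talli et al. [8] give an alternating algorithm and an exponential-time approximation scheme. They also argue, from the complexity of decentralized control, that there is no polynomial-time solution. These results leave open whether the problem is solvable at all.

Undecidability is familiar for partially observed control. Madani, Hanks, and Condon [9] derive it from the emptiness problem for probabilistic automata [10]–[12], by letting the controller choose transition matrices. That route is not directly available here. The policies have no effect on the motion, every report reveals the state, and a random walk has no internal state in which to store an automaton. Gamarnik's undecidability results for random walks [14] rely on a walk in a multidimensional orthant whose steps change at the boundary. The walks considered here are one-dimensional, translation invariant, and reversible.

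The main contribution of this paper is that joint optimization is undecidable even for such walks, with one state per cell and a fixed finite set of steps. Thus, the solution in [1] cannot be extended from symmetric unimodal walks to all symmetric walks by any formula or algorithm. The same holds on a finite ring of cells, so the general problem of [1] is also undecidable. The result concerns exact optimality, and the set of steps is very large. The minimum cost can be approximated by truncating the horizon, but computing it to a requested number of binary digits is shown to be NP-hard. Two examples address the alternating algorithm and constant-factor approximation.

Three ideas are borrowed. Post's correspondence problem is encoded by matrices in the usual way [11], [12]. Signed matrices are hidden inside positive ones, following Turakainen [13]. An extra action collects a reward determined by the matrix product, as in [9]. The new part is the construction of a walk whose optimal policies are forced to carry out the multiplication.

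Section II gives the model. Section III states the main theorem and reduces it to a simulation result. Section IV solves a special walk, and Section V perturbs it to prove the simulation result. The examples are in Section VI, and conclusions are in Section VII.

## II. NETWORK MODEL

### A. State description and cost

The model is that of [1]. The state $X(t)$ is a Markov process with known initial value, and each state belongs to a cell. At each time $t\ge1$ the MS moves, and then a call arrives with probability $\lambda_p$, independently of everything else. If there is a call, the network searches cells one at a time, at cost $\mathcal P$ each, until it finds the MS. Otherwise the MS may register, at cost $\mathcal R$. Either event is a *report* and reveals $X(t)$.

The cost $C$ of a pair of policies is the expected total cost, with time $t$ weighted by $\beta^t$. Its minimum over all causal policies is $C^*$. A pair is *jointly optimal* if its cost is $C^*$, and *individually optimal* if each policy is optimal given the other.

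Except in Section VI-B, each integer is a cell and $X$ is a random walk whose step distribution $b$ has finite support.

For a finitely supported function $m\ge0$, write $|m|$ for its sum and $m_\downarrow=(m_{[1]},m_{[2]},\dots)$ for its nonincreasing rearrangement. Searching in order of decreasing probability is optimal [2], and the cost of doing so is
$$s(m)=\sum_j j\,m_{[j]}=\int_0^\infty \frac{N(\tau)(N(\tau)+1)}2\,d\tau, \tag{1}$$
where $N(\tau)$ is the number of points at which $m>\tau$. Since $s$ is a minimum of linear functions, it is positively homogeneous and $s(m+m')\ge s(m)+s(m')$.

### B. Reduced complexity laws

By [1, Section III], some jointly optimal pair consists of *reduced complexity laws* (RCLs). These make deterministic decisions based on the last reported state, the time elapsed since that report, and, for the MS, the current state. The result is stated there for finite state spaces. Its proof also applies to our walks, because every conditional distribution that occurs has finite support.

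For a random walk, if a pair of RCLs is jointly optimal, so is the pair that repeats its first reporting cycle after every report. Such a pair is described by *silent sets* $A_1,A_2,\dots$. At elapsed time $t$, the MS registers if and only if its displacement from the last report is outside $A_t$. The network searches in order of decreasing conditional probability. Each $A_t$ is taken to contain only displacements that can occur.

### C. The value of a reporting cycle

Write $b=w/Z$, where $w$ is a weight function with $|w|=Z$. Given constants $\rho,\varepsilon>0$, let
$$\gamma=\beta(1-\lambda_p),\qquad \kappa=\gamma/Z,\qquad G(m)=\rho|m|-\varepsilon\, s(m*w).$$
Starting from $m_0=m$, a sequence of silent sets generates $m_{t+1}=(m_t*w)1_{A_{t+1}}$. Its *value* is $\sum_{t\ge0}\kappa^tG(m_t)$. Let $J(m)$ be the supremum of the values. Then
$$J(m)=G(m)+\kappa\max_A J\big((m*w)1_A\big). \tag{2}$$
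The function $J$ is positively homogeneous and translation invariant. It is also reflection invariant if $w$ is symmetric.

Truncating the sum after time $T$ changes the supremum by at most $\rho|m|\gamma^{T+1}/(1-\gamma)$. Hence $J$ is continuous in $m$ and $w$ when their supports and $Z$ are fixed. Let $\delta_0$ be the unit mass at zero.

**Lemma II.1.** *Let $\mathcal P=\varepsilon Z/(\beta\lambda_p)$ and $C^0=(\rho-(1-\gamma)\mathcal R)/(1-\beta)$. If a sequence of silent sets has cost $C$, and value $\Upsilon$ from $\delta_0$, then*
$$\Upsilon-\mathcal R=(1-\beta)\Lambda\,(C^0-C)$$
*for some $\Lambda\in[1,1/(1-\gamma)]$.*

*Proof.* Given no call up to time $t$, the probability of no registration and displacement $x$ is $\mu_t(x)=Z^{-t}m_t(x)$. Conditioning on the first report gives
$$C=\sum_{t\ge0}\gamma^t\Big[\beta\lambda_p\big(\mathcal Ps(\mu_t*b)+C|\mu_t|\big)+\gamma(\mathcal R+C)\big(|\mu_t|-|\mu_{t+1}|\big)\Big].$$
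With $\Lambda=\sum_t\gamma^t|\mu_t|$, this rearranges to
$$\mathcal R=\big((1-\gamma)\mathcal R+(1-\beta)C\big)\Lambda-\varepsilon\sum_t\kappa^ts(m_t*w).$$
Subtract this from $\Upsilon=\rho\Lambda-\varepsilon\sum_t\kappa^ts(m_t*w)$. ∎

## III. UNDECIDABILITY OF JOINT OPTIMIZATION

**Theorem III.1.** *Fix rational $\beta,\lambda_p\in(0,1)$ and $\mathcal P>0$. There is a finite set $W\subset\mathbb Z$ for which the following hold. The input is a symmetric rational step distribution $b$ with support $W$, together with a rational $\mathcal R>0$.*

*(a) It is undecidable whether $C^*$ is less than a given rational number. It is undecidable whether a given pair of RCLs, eventually periodic in the elapsed time, is jointly optimal.*

*(b) No algorithm outputs the registration decisions at elapsed times 1 and 2 of a jointly optimal pair of RCLs.*

*(c) Computing $C^*$ to within $2^{-N}$, with $N$ given in unary, is NP-hard.*

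*The same statements hold on the ring $\mathbb Z/n\mathbb Z$, for every sufficiently large fixed $n$.*

### A. Words and matrix products

Let $K_j$, for $j=1,2$, be the set of programs that halt on their own code with output $j$. By the usual diagonal argument, no decidable set contains $K_1$ and is disjoint from $K_2$. In particular, $K_1$ is undecidable.

Fix a nondeterministic Turing machine $\mathcal T$ that accepts the tagged union of $K_1$, $K_2$, and the satisfiable Boolean formulas, the last in polynomial time. Let $u=(1,0,\dots,0)\in\mathbb Z^7$.

**Lemma III.1.** *There are an integer $q\ge3$ and a column vector $\chi\in\mathbb Z^7$ with the following property. From two strings $\zeta_1,\zeta_2$ one can compute, in polynomial time, integer $7\times7$ matrices $Q_1,\dots,Q_{q-1}$ such that the products*
$$\Pi(\sigma_1\cdots\sigma_n)=uQ_{\sigma_1}\cdots Q_{\sigma_n}\chi$$
*satisfy:*

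1. *Every product is at most 1. It is at most 0 unless $n\ge1$ and $\sigma_1\in\{1,2\}$.*
2. *For $j=1,2$, some word beginning with $j$ has a positive product if and only if $\mathcal T$ accepts $\zeta_j$. In that case there is such a word whose length is polynomial in $|\zeta_j|$ and the accepting time.*

*Proof.* Use the standard reduction to the modified Post correspondence problem [15, Section 8.5], which also applies to nondeterministic machines. It gives a fixed list of pairs $(U_\sigma,V_\sigma)$, $1\le\sigma<q$, of strings over $\{1,2\}$, and a starting pair for each input. The input is accepted if and only if appending some sequence of listed pairs to its starting pair makes the two strings equal. An accepting computation gives a sequence of polynomial length.

Read the two current strings as ternary numbers $A,B$. Appending a pair acts affinely on $(A,B)$. It therefore multiplies the row vector $(1,A,B,A^2,AB,B^2)$ by a fixed integer matrix. Let $\chi$ extract $1-(A-B)^2$, which is 1 if the strings agree and at most 0 otherwise.

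Finally, add a first coordinate on which $\chi$ vanishes. For $j=1,2$, let $Q_j$ send $u$ to the vector of the starting pair for $\zeta_j$. Let the other matrices send $u$ to zero. ∎

### B. Simulation by a random walk

**Proposition III.1.** *There are a finite set $W$ and positive rationals $Z,\rho,\varepsilon,c_1$, depending only on $\beta$ and $\lambda_p$, with the following property. From the matrices of Lemma III.1 one can compute, in polynomial time, a symmetric rational weight function $w$ with support $W$ and $|w|=Z$, and rationals $J^0>0$ and $\theta\in(0,1)$, such that:*

*(i) We have*
$$J(\delta_0)=J^0+c_1\max\Big\{0,\ \sup_{\sigma_1\cdots\sigma_n}\theta^{n+1}\Pi(\sigma_1\cdots\sigma_n)\Big\},$$
*and an explicit eventually periodic pair of RCLs has value $J^0$.*

*(ii) The first two silent sets of any sequence with value greater than $J^0$ determine, by a fixed rule, the first letter of a word with positive product.*

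Sections IV and V prove this proposition.

*Proof of Theorem III.1.* Multiplying $\mathcal P$ and $\mathcal R$ by the same constant only rescales costs, so $\mathcal P$ may be taken as in Lemma II.1. Set $b=w/Z$ and $\mathcal R=J^0$. The periodic pair then has cost $C^0$, and $C^*<C^0$ if and only if some product is positive. Taking $\zeta_1=\zeta_2$ to ask about membership in $K_1$ proves (a).

For (b), given a program, let $\zeta_j$ ask whether it lies in $K_j$. If it lies in $K_j$, then $C^*<C^0$. Every jointly optimal pair then has value greater than $J^0$, and by (ii) its first two silent sets determine the letter $j$. An algorithm as in (b) would therefore give a decidable set separating $K_1$ from $K_2$.

For (c), let $\zeta_1=\zeta_2$ encode a formula. If it is unsatisfiable, then $C^*=C^0$. Otherwise a word of polynomial length $n$ has product 1, and Lemma II.1 gives $C^0-C^*\ge c_1\theta^{n+1}$. Polynomially many digits of $C^*$ distinguish these cases.

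The statement about rings is justified at the start of Section IV-A. ∎

## IV. A WALK THAT MOVES BETWEEN CLUSTERS

This section constructs a walk for which every optimal silent set is, up to translation and reflection, one of finitely many clusters. The order in which the clusters are visited is free. The next section uses this freedom to spell a word.

### A. The steps

Let $k=10$ and $p=2q+1$. Two more integers, $L$ and an even $M$, are fixed in Lemma IV.1. Take distinct powers of ten as *generators*, of three kinds:

- generators $e_{i,x}$ for $i\in\mathbb Z/p\mathbb Z$ and $1\le x\le k$, forming the *clusters* $X_i=\{e_{i,1},\dots,e_{i,k}\}$;
- $L$ *binding generators* for each cluster and each unordered pair $\{x,x'\}$ of distinct indices in it;
- $M/2$ *padding generators*.

An integer combination of generators with coefficients at most 9 in absolute value vanishes only if all its coefficients do. No identity below involves larger coefficients, so the generators can be treated as independent vectors. The same is true modulo any sufficiently large $n$, and so the entire proof applies to rings.

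The set $W$ consists of:

- the step $0$;
- the *link steps* $e_{j,y}-e_{i,x}$, for $i\ne j$;
- the *binding steps* $\pm(g+e_{i,x})$ and $\pm(g+e_{i,x'})$, for each binding generator $g$ of the pair $\{x,x'\}$ in cluster $i$;
- the *padding steps* $\pm h$, for each padding generator $h$.

Let $W_0$ be $W$ without the padding steps. The *flat* weight function $\bar w$ is 1 on $W_0$ and $1/2$ on the padding steps. Set $Z=|W_0|+M/2$.

The *multiplicity* of a point of $X_i+W$ is the number of ways to write it as $e_{i,x}+\delta$ with $\delta\in W$. Comparing coefficients gives the following list.

- The points of the other clusters have multiplicity $k$.
- The points $e_{i,x}+e_{i,x'}-e$, with $x\neq x'$ and $e$ in another cluster, have multiplicity 2.
- The points $g+e_{i,x}+e_{i,x'}$ and $-g$, with $g$ a binding generator of $\{x,x'\}$ in cluster $i$, have multiplicity 2.
- All other points have multiplicity 1.

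A *copy* is a translate of some $X_i$ or $-X_i$. The copies contained in $W$ are the *stars* $\pm(X_j-e)$, where $e$ belongs to a cluster other than $X_j$. Indeed, at most two steps contain a given binding or padding generator with a given sign, and no step is a difference of two points of one cluster. So a copy in $W$ consists of link steps. Since their differences lie within one cluster, they share an endpoint.

### B. A rearrangement inequality

Let $D=|X_i+W_0|$, which does not depend on $i$ or $M$. Set
$$\varepsilon=\frac2{M^2},\qquad \rho=k-\frac14+\frac{D+1/2}{M},\qquad r(x)=k-x+\frac14\quad(1\le x\le k).$$
Constants in $O(\cdot)$ never depend on $M$. Note that $\kappa$ is of exact order $1/M$.

Suppose $w$ is close to $\bar w$ and agrees with it on the padding steps. Let $w_0$ be its restriction to $W_0$. Let $m$ be a nearly constant positive function on a cluster, regarded as a row vector of length $k$.

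In $m*w$, the $D$ points of $X_i+W_0$ are searched first. They are followed by $M$ points of mass $m_{[1]}/2$, then $M$ points of mass $m_{[2]}/2$, and so on. The ranks in the $j$th group sum to $M^2(j-\frac12)+M(D+\frac12)$. Therefore
$$G(m)=\langle r,m_\downarrow\rangle-\varepsilon\,s(m*w_0). \tag{3}$$
Let $\bar G$ be the value of $G(1_{X_i})$ for $w=\bar w$, and let $J^*=\bar G/(1-\kappa k)$. For large $M$, both are positive and bounded.

**Lemma IV.1.** *For a suitable $L$ and all sufficiently large $M$, every finite set $B$ satisfies*
$$\Phi(B):=(\rho+\kappa J^*)|B|-\varepsilon\,s(1_B*\bar w)\le J^*,$$
*with equality if and only if $B$ is a copy.*

The proof is in Appendix A. The padding steps force $B$ to have $k$ points, and the binding steps then force it to be a copy.

### C. Optimal policies

**Lemma IV.2.** *For $w=\bar w$, every nonzero $m$ satisfies $J(m)\le J^*\|m\|_\infty$. Equality holds if and only if $m$ is a multiple of the indicator of a copy.*

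*Proof.* Write $m$ as the integral of the indicators of its level sets. Superadditivity of $s$ and Lemma IV.1 give
$$G(m)+\kappa J^*|m|\le\int_0^{\|m\|_\infty}\Phi(\{m>\tau\})\,d\tau\le J^*\|m\|_\infty. \tag{4}$$
Since $\bar w\le1$, we have $\|m_{t+1}\|_\infty\le|m_t|$. Hence
$$G(m_t)\le J^*\|m_t\|_\infty-\kappa J^*\|m_{t+1}\|_\infty,$$
and summing over $t$ proves the bound.

By (2), it follows that $J(m)\le G(m)+\kappa J^*|m|$. So equality in the lemma requires equality in (4), and every nonempty level set must be a copy. All copies have $k$ points, so $m$ is constant on its support.

Conversely, $1_{X_i}*\bar w$ equals $k$ on each other cluster. Moving from cluster to cluster therefore gives the value $\bar G\sum_t(\kappa k)^t=J^*$. ∎

**Lemma IV.3.** *Fix $M$. Let $w$ have support $W$ and total $Z$, and be sufficiently close to $\bar w$. Then the maximum in (2) is attained only at stars when $m=\delta_0$. It is attained only at clusters $X_j$, $j\ne i$, when $m$ is supported on $X_i$ and sufficiently close to $1_{X_i}$. Every set that is not a star, or respectively not such a cluster, falls short of the maximum by a uniform positive amount.*

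*Proof.* For $w=\bar w$ and $m=\delta_0$ or $1_{X_i}$, this follows from Lemma IV.2 and the descriptions of stars and multiplicities above. There are finitely many choices of $A$, and $J$ is continuous. ∎

## V. EMBEDDING MATRIX PRODUCTS

The flat weights are now perturbed twice. The first perturbation fixes a direction of travel and makes $G$ linear. The second inserts the matrices $Q_\sigma$ and makes all words equally valuable, except for one reward.

### A. Fixing a direction

For $1\le\sigma\le q$, the *link* $\ell=(i,\sigma)$ leads from cluster $i$ to cluster $i+\sigma$ and carries the letter $\sigma$. Since $p=2q+1$, any two clusters are joined by exactly one link.

Given $k\times k$ matrices $T_\ell$, define $w$ by
$$w\big(\pm(e_{i+\sigma,y}-e_{i,x})\big)=T_\ell(x,y).$$
The binding and padding weights are unchanged, and $w(0)$ is chosen so that $|w|=Z$.

If $m$ is supported on $X_i$, the restriction of $m*w$ to $X_j$ is $mT_\ell$ when $\ell$ leads from $i$ to $j$. Call this a *forward move*. The restriction is $mT_\ell^\top$ when $\ell$ leads from $j$ to $i$, a *backward move*. Each star carries a row or a column of some $T_\ell$.

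Choose a strictly decreasing rational vector $\nu\in\mathbb Q^k$ with $\langle r,\nu\rangle=0$. Choose it so that its entries are nonzero and the sums $\nu(x)+\nu(x')$, $x<x'$, are nonzero and distinct. This only excludes finitely many proper subspaces of $r^\perp$. Then $\nu(1)>0$. Also $\bar\nu:=\sum_x\nu(x)<0$, by Chebyshev's sum inequality. Let
$$H=\{f\in\mathbb Q^k: f(k)=0,\ \langle\mathbf 1,f\rangle=\langle\nu,f\rangle=0\},$$
a subspace of dimension 7.

For each link choose a positive rational vector $a_\ell\in\mathbb Q^k$ whose mean is a number $\alpha_j$ depending only on the cluster $j$ that $\ell$ enters. The numbers $\alpha_j$ and the zero-mean parts of the $a_\ell$ can be varied independently. By avoiding finitely many hyperplanes, we can arrange that:

1. $\langle r,(a_\ell)_\downarrow\rangle$ has a unique maximizer $\ell_0$;
2. $a_{\ell_0}$ is not orthogonal to $H$;
3. the distinct linear forms listed in Appendix B take distinct values.

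These choices do not depend on $M$. Call $w$ *admissible* if
$$\big|T_\ell(x,y)-1-\xi\,a_\ell(x)\nu(y)\big|\le\xi/\sqrt M\qquad\text{for all }\ell,x,y. \tag{5}$$
Call a vector *balanced* if it is a nonzero nonnegative combination of the rows, or of the columns, of some $T_\ell$. A balanced vector is proportional to $\mathbf 1+O(\xi)$, and moves preserve balance.

The integer $M$ is fixed first, large enough for all the estimates below. Then a rational $\xi\in(0,1/M]$ is fixed, so small that (3) and Lemma IV.3 apply to every admissible $w$ and every balanced vector, after scaling. Constants in $O(\cdot)$ do not depend on $M$, $\xi$, or the matrices $Q_\sigma$.

**Lemma V.1.** *Let $w$ be admissible. From $\delta_0$, the optimal first silent set is, up to reflection, the star carrying the first column of $T_{\ell_0}$. From a balanced vector, only forward moves can be optimal. If the current mass is at least one, any other first set, or any later set that is not a forward move, falls short of the maximum in (2) by at least $c_0$. The constant $c_0>0$ is the same for all admissible $w$.*

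*Proof.* Let $m=\mathbf 1+\xi\phi$ be balanced, with $\phi=O(1)$. By Lemma IV.3, $J(m)$ is the supremum of the values of sequences of moves. Along any such sequence, each entry of $m_t$ is $k^t(1+O(\xi))^{t+1}$.

The right side of (3) is Lipschitz in $m$ and $w_0$, with a constant independent of $M$. Since $\kappa=O(1/M)$, the terms with $t\ge1$ therefore sum to $J^*-\bar G+O(\xi/M)$. The term with $t=0$ is $\bar G+\xi\langle r,\phi_\downarrow\rangle+O(\varepsilon\xi)$. Thus
$$J(\mathbf 1+\xi\phi)=J^*+\xi\langle r,\phi_\downarrow\rangle+O(\xi/M). \tag{6}$$

Now let $m$ be any balanced vector, scaled so that $|m|=1$. A forward move into cluster $j$ gives
$$mT_\ell=\mathbf 1+\xi\alpha_j\nu+O(\xi/\sqrt M). \tag{7}$$
A backward move gives
$$mT_\ell^\top=\mathbf 1+\xi(\bar\nu/k)\,a_\ell+O(\xi/\sqrt M).$$
The coefficient of $\xi$ in (6) is zero in the first case, because $\langle r,\nu\rangle=0$. It is strictly negative in the second, because $\bar\nu<0$ while $r$ and $a_\ell$ are positive. For large $M$, every forward move is therefore better than every backward move.

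For the first step, a row of $T_\ell$ has $\phi=a_\ell(x)\nu$ to leading order, which gives coefficient zero. Column $y$ has $\phi=\nu(y)a_\ell$. Its coefficient is $\nu(y)\langle r,(a_\ell)_\downarrow\rangle$ if $\nu(y)>0$, and is negative otherwise. The unique maximum is at $y=1$, $\ell=\ell_0$.

These comparisons, and those in Lemma IV.3, have margins that are uniform over admissible $w$. ∎

### B. Linearity of the paging cost

Call a vector on $X_i$ *regular* if it is obtained from a balanced vector by a forward move. By (7), its entries are in decreasing order.

**Lemma V.2.** *For each $i$ there is a ranking $R_i:X_i+W_0\to\{1,\dots,D\}$, independent of $M$ and $\xi$, with the following property. For every admissible $w$ and every regular $m$ on $X_i$, it lists the points in nonincreasing order of $m*w_0$. It also lists them in nonincreasing order of multiplicity.*

The proof is in Appendix B. By (3), every regular $m$ on $X_i$ satisfies
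$$G(m)=\langle m,g_i(w)\rangle,\qquad g_i(w)(x):=r(x)-\varepsilon\sum_{\delta\in W_0}w(\delta)R_i(e_{i,x}+\delta). \tag{8}$$
The vector $g_i(w)$ is affine in $w$, and $\langle\mathbf 1,g_i(\bar w)\rangle=\bar G$.

### C. Inserting the matrices

Let the columns of a $k\times7$ rational matrix $F$ form a basis of $H$, chosen so that $a_{\ell_0}F=u$. No nonzero vector in $H$ is supported on the first coordinate alone. So there is a rational $7\times k$ matrix $E$ with $EF=I$ whose first column is zero.

Let $Q_q=0$. The letter $q$ will collect the reward. Let $\|Q\|\ge1$ bound the entries of all the $Q_\sigma$, and put
$$\eta=\min\Big\{\frac{\xi}{M\|Q\|},\ \frac{c_0}{\xi\nu(1)}\Big\},$$
where $c_0$ is taken rational. For $\ell=(i,\sigma)$, set
$$T_\ell(x,y)=1+\xi a_\ell(x)\nu(y)+\eta\,(FQ_\sigma E)(x,y)+\psi_\ell(x)1_{\{y=k\}}. \tag{9}$$
The vectors $\psi_\ell$ are still to be determined. Whatever they are, the definitions of $H$ and $E$ give
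$$T_\ell F=\eta FQ_\sigma,\qquad T_\ell(\cdot,1)=\mathbf 1+\xi\nu(1)a_\ell. \tag{10}$$
Let $T^0_\ell$ consist of the first two terms of (9), and let $w^0$ be the corresponding weight function. Define
$$v_i=g_i(w^0)+\kappa J^*\mathbf 1.$$

**Lemma V.3.** *One can compute, in polynomial time, rational vectors $\psi_\ell$ such that $w$ is admissible and, for every link $\ell=(i,\sigma)$,*
$$g_i(w)+\kappa T_\ell v_{i+\sigma}=v_i+\kappa\eta\,F\chi\,1_{\{\sigma=q\}}. \tag{11}$$

*Proof.* The vectors $v_i$ are fixed and $w$ is affine in $\psi$. So (11) is a square linear system in $\psi$, of fixed size, with rational coefficients. With $j=i+\sigma$, it reads
$$T_\ell v_j-J^*\mathbf 1+\frac{g_i(w)-g_i(w^0)}\kappa=\eta F\chi\,1_{\{\sigma=q\}}.$$
We have $v_j=r+O(1/M)$, so $\langle\nu,v_j\rangle=O(1/M)$. We also have
$$\langle\mathbf 1,v_j\rangle=\bar G+O(\varepsilon\xi)+\kappa kJ^*=J^*+O(\varepsilon\xi).$$
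Hence
$$T^0_\ell v_j-J^*\mathbf 1=\big(\langle\mathbf 1,v_j\rangle-J^*\big)\mathbf 1+\xi\langle\nu,v_j\rangle a_\ell=O(\xi/M).$$
All terms containing $\eta$ are also $O(\xi/M)$. By (8), the contribution of $\psi$ to $(g_i(w)-g_i(w^0))/\kappa$ is a linear map of norm $O(\varepsilon/\kappa)=O(1/M)$.

The system therefore has the form
$$v_j(k)\,\psi_\ell+(\mathcal L\psi)_\ell=O(\xi/M),$$
where $v_j(k)=\frac14+O(1/M)$ and $\|\mathcal L\|=O(1/M)$. For large $M$ it has a unique solution, and $\psi=O(\xi/M)$. Then (5) holds. ∎

*Proof of Proposition III.1.* Take $w$ from Lemma V.3. By Lemma V.1, $J(\delta_0)$ is the supremum over sequences of the following kind. The vector $m_1$ is the first column of $T_{\ell_0}$, which after a translation lies on a cluster $X_{i_1}$. All later moves are forward moves, with arbitrary letters $\sigma_1,\sigma_2,\dots$ and with $i_{t+1}=i_t+\sigma_t$.

Put $z_t=m_tF$. By (10) and $a_{\ell_0}F=u$,
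$$z_t=\xi\nu(1)\,\eta^{t-1}\,uQ_{\sigma_1}\cdots Q_{\sigma_{t-1}}. \tag{12}$$
Multiplying (11) on the left by $m_t$ gives
$$\langle m_t,g_{i_t}(w)\rangle=\langle m_t,v_{i_t}\rangle-\kappa\langle m_{t+1},v_{i_{t+1}}\rangle+\kappa\eta\,z_t\chi\,1_{\{\sigma_t=q\}}.$$
For $t\ge2$ the vector $m_t$ is regular, so the left side is $G(m_t)$. Multiply by $\kappa^t$ and sum over $t\geq 1$. The terms in $v$ telescope, and the value of the sequence is
$$J^0+\eta\sum_{t\ge1}\kappa^{t+1}z_t\chi\,1_{\{\sigma_t=q\}},$$
where
$$J^0=G(\delta_0)+\kappa\big[G(m_1)+\langle m_1,\,v_{i_1}-g_{i_1}(w)\rangle\big].$$
The number $J^0$ is rational and does not depend on the letters. It is positive, since $J^0=k-\frac34+O(1/M)$.

If the letter $q$ is never used, the value is $J^0$. If it is first used at time $n+1$, then all later $z_t$ vanish because $Q_q=0$. By (12), the value is then
$$J^0+c_1\theta^{n+1}\Pi(\sigma_1\cdots\sigma_n),\qquad c_1=\xi\nu(1)\kappa,\quad\theta=\kappa\eta. \tag{13}$$
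This proves the formula in (i). The sequence that always uses the letter 1 has value $J^0$, and its silent sets have period $p$. By Lemma V.2, its search orders can be taken to have period $p$ from time 3 on.

For (ii), note that $J(\delta_0)-J^0\le c_1\theta\le\kappa^2c_0$. By Lemma V.1, a sequence with any other first set, or whose second set is not a forward move, has value at most $J(\delta_0)-\kappa^2c_0\le J^0$. So a sequence with value greater than $J^0$ begins, up to reflection, with the prescribed star and a forward move. The second set identifies the letter $\sigma_1$ of that move. The best continuation uses only forward moves. By (13), it can exceed $J^0$ only if some word beginning with $\sigma_1$ has a positive product. ∎

## VI. EXAMPLES

Since exact joint optimization is impossible, one might settle for individual optimality or for approximation. The two examples in this section show limits of each.

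### A. Individually optimal policies for a unimodal walk

**Proposition VI.1.** *For any $\beta,\lambda_p\in(0,1)$ and any $K$, there are a symmetric unimodal walk and costs $\mathcal P,\mathcal R$ for which some individually optimal pair has cost greater than $KC^*$.*

*Proof.* With probability $1-\vartheta$ the MS stays put. Otherwise it takes a step uniform on $\{-n,\dots,n\}$. Let $\beta\lambda_p\mathcal P=1$ and $\mathcal R=n-\frac12$. Use the silent set $A=\{1,\dots,n\}$ at every elapsed time, together with the optimal paging policy for it.

At elapsed time 1, cell 0 is searched first. Given silence, the displacement is always uniform on $A$. So at all later elapsed times the cells of $A$ are searched first, in an order that can be taken fixed.

Let $V$ be the cost of this pair. Let $U(x)$ be the cost to go if the MS stays silent now, at displacement $x$, and then follows the policy. Both $V$ and the values $U(x)$, $x\in A$, are continuous in $\vartheta$. At $\vartheta=0$,
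$$V=1+\beta\lambda_pV+\gamma(\mathcal R+V). \tag{14}$$

If $x\in A$ has rank $j\le n$, then at $\vartheta=0$ we have $U(x)=(j+\beta\lambda_pV)/(1-\gamma)$. By (14), this is less than $\mathcal R+V$, because $j-1<\mathcal R$. If $x\notin A$, then
$$U(x)\ge(1-\vartheta)\big[n+1+\beta\lambda_pV+\gamma(\mathcal R+V)\big].$$
The right side does not depend on $x$, and it tends to $V+n>V+\mathcal R$ as $\vartheta\to0$.

For small $\vartheta>0$, no one-step deviation helps the MS, so the pair is individually optimal. Its cost tends to $(1+\gamma\mathcal R)/(1-\beta)$. The silent set $\{0\}$ gives a cost tending to $1/(1-\beta)$. The ratio $1+\gamma(n-\frac12)$ is unbounded in $n$. ∎

### B. Approximation for general Markov motion

Consider weighted systems of two-variable linear equations modulo 2. For every $\epsilon>0$, it is NP-hard to distinguish systems in which a fraction $\frac34-\epsilon$ can be satisfied from those in which at most $\frac{11}{16}+\epsilon$ can [16], [17].

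**Proposition VI.2.** *For finite Markov motion models, with all parameters part of the input, it is NP-hard to approximate $C^*$ within any constant factor less than $53/52$.*

*Proof.* Take a system in $n$ variables, with optimal fraction $f^*$. Unused variables can be added to make $n$ large. There is a home cell, and there are two groups of $n^3$ cells, labeled 0 and 1. Let $\lambda_p=1-\beta=n^{-2}$, $\mathcal P=1/n$, and $\mathcal R=1$.

At time 1 the MS draws a *demand*, consisting of a random equation and one of its two satisfying pairs of values, chosen uniformly. The state records the demand, the time up to $n+2$, and the current cell. At time $i+1$, the MS visits a uniformly chosen cell of group $a$ if the demand gives variable $i$ the value $a$. At all other times it is at home.

Searching the home cell first contributes $O(1/n)$ in total. During the first $n+1$ steps, discounting and the information gained from calls change the costs below by $O(1/n)$. Up to these errors, a visit costs the mean rank of its group divided by $n^3$.

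Fix an assignment that satisfies a fraction $f$ of the equations. In the absence of a report, search the group of the assigned value before the other group. After a report, search the demanded group first. Let the MS register at time 1 unless its demand agrees with the assignment. Agreement has probability $f/2$ and costs $\frac12+\frac12$. Disagreement costs $1+\frac12+\frac12$. Thus $C^*\le2-f^*/2+O(1/n)$.

Conversely, fix a pair of RCLs. Let $y_{i,a}$ be the mean rank of group $a$ at time $i+1$, given no report, divided by $n^3$. Then $y_{i,a}\ge\frac12$ and $y_{i,0}+y_{i,1}\ge2$. Whatever the network knows, a visit costs at least $\frac12$.

Consider a demand $(i,a),(j,a')$ with $i<j$. Registering before the first visit gives a total of at least 2. Otherwise the total is at least $y_{i,a}+\min\{y_{j,a'},\frac32\}$. In both cases it is at least $\min\{2,\,y_{i,a}+y_{j,a'}\}$.

The average of this bound is concave and nondecreasing in $y$. So it is minimized with each $(y_{i,0},y_{i,1})$ equal to $(\frac12,\frac32)$ or $(\frac32,\frac12)$, that is, at an assignment. Hence $C^*=2-f^*/2+O(1/n)$. Finally, $(2-\frac{11}{32})/(2-\frac38)=\frac{53}{52}$. ∎

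## VII. CONCLUSIONS

The dynamic program of [1] characterizes jointly optimal paging and registration policies, but no algorithm solves it exactly. The obstruction does not require hidden state, drift, spatial inhomogeneity, or a discount factor close to one. It occurs for symmetric random walks on a line, because the network's conditional distribution can itself store and update a computation. Unimodality, which makes that distribution simple in [1], cannot be removed.

Several classes of motion are not covered. The construction needs many widely spaced steps, so it says nothing about nearest-neighbor walks on planar grids, or about unimodal walks that are not symmetric. It is also open whether random walks, unlike general Markov motion, admit a polynomial-time approximation scheme.

## APPENDIX A: PROOF OF LEMMA IV.1

Call $e_{i,x}-e_{i,x'}$, $x\ne x'$, a *root*. For $d\ne0$, let $N_d$ be the number of pairs $(\delta,\delta')\in W^2$ with $\delta-\delta'=d$. Let $C_1$ be one more than the number of link steps, and take $L=\binom k2C_1$.

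**Counting differences.** We claim that
$$N_d\le C_1+2L\cdot1_{\{d\text{ is a root}\}}. \tag{15}$$
Suppose $d$ involves a binding or padding generator. Then $\delta$ or $\delta'$ is one of the at most four steps containing that generator, so $N_d\le8\le C_1$.

Otherwise there are two possibilities. Both steps may be link steps or zero, which gives at most $C_1$ pairs. Or both contain the same binding generator with the same sign. Then $d$ is a root, and there are $2L$ such pairs. This proves (15).

Let $\Delta(B)=|B||W|-|B+W|$. Then
$$0\le\Delta(B)\le\sum_{\{a,a'\}\subset B}N_{a-a'}. \tag{16}$$

**The size of $B$.** Let $j=|B|<4k$. By (15) and (16), $\Delta(B)=O(1)$ uniformly in $B$. The function $1_B*\bar w$ is at least $\frac12$ on $B+W$ and is at most $j$. It exceeds $\frac12$ at only $O(1)$ points. By (1), with $N=|B+W|=jM+j|W_0|-\Delta(B)$,
$$s(1_B*\bar w)=\frac{N(N+1)}4+O(1).$$
Since $\rho+\kappa J^*=k-\frac14+O(1/M)$, it follows that
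$$\Phi(B)=j\Big(k-\frac14-\frac j2\Big)+c_{j,M}+\frac{j\,\Delta(B)}M+O(M^{-2}), \tag{17}$$
where $c_{j,M}=O(1/M)$ depends only on $j$ and $M$.

Among integers, the first term of (17) has its unique maximum at $j=k$, and it is negative for $j\ge2k$. Superadditivity of $s$ makes $\Phi$ subadditive on disjoint sets. A set with at least $2k$ points can be partitioned into sets with sizes in $[2k,4k)$, so it has $\Phi<0$ for large $M$. Thus only sets with exactly $k$ points can maximize $\Phi$.

**The shape of $B$.** All copies have the same value of $\Phi$, namely $\bar G+\kappa kJ^*=J^*$. The binding points of multiplicity 2 show that a copy has $\Delta\ge2L\binom k2$.

Suppose $|B|=k$ and some difference of two points of $B$ is not a root. Then (15) and (16) give
$$\Delta(B)\le2L\Big(\binom k2-1\Big)+\binom k2C_1=2L\binom k2-L.$$
By (17), $\Phi(B)<J^*$ for large $M$.

It remains to consider $k$-point sets all of whose differences are roots. Translate $B$ so that it contains 0. Its other points are then roots. Two roots differ by a root only if they share their positive generator or their negative generator. A family in which every two members share one of these must share a single one throughout. Hence $B$ is contained in $\pm(X_i-e_{i,x})$ for some $i$ and $x$. Since $|B|=k$, it is a copy. ∎

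## APPENDIX B: PROOF OF LEMMA V.2

By (7), a regular vector on $X_i$ is proportional to $m=\mathbf 1+\xi\alpha_i\nu+O(\xi/\sqrt M)$. For $\delta\in W_0$,
$$w(\delta)=1+\xi\omega(\delta)+O(\xi/\sqrt M).$$
Here $\omega(\delta)=a_\ell(x)\nu(y)$ for the two link steps with weight $T_\ell(x,y)$, and $\omega(\delta)=0$ for binding steps. For the zero step, $\omega(0)=-2kq\bar\nu\sum_j\alpha_j$.

The mass of $m*w_0$ at a point is therefore its multiplicity, plus $\xi$ times a linear form in the vectors $a_\ell$, plus $O(\xi/\sqrt M)$. The forms are as follows.

*Multiplicity 1.* The point $e_{i,x}+\delta$ has the form $\alpha_i\nu(x)+\omega(\delta)$.

*Multiplicity 2.* A point reached from $e_{i,x}$ and $e_{i,x'}$ has the form $\alpha_i(\nu(x)+\nu(x'))$ plus a second term. For a binding point the second term is zero. For the point $e_{i,x}+e_{i,x'}-e_{j,y}$ it is

- $a_\ell(y)\big(\nu(x)+\nu(x')\big)$, if $\ell$ leads from $j$ to $i$;
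- $\big(a_\ell(x)+a_\ell(x')\big)\nu(y)$, if $\ell$ leads from $i$ to $j$.

*Multiplicity $k$.* The point $e_{j,y}$ has the form $\alpha_i\bar\nu+k\alpha_j\nu(y)$ if the link leads from $i$ to $j$. It has the form $\alpha_i\bar\nu+\bar\nu\,a_\ell(y)$ if $\ell$ leads from $j$ to $i$.

We claim that two points with the same multiplicity and the same form have exactly the same mass, for every $m$ and every admissible $w$.

The following fact is used. A combination of at most four entries $a_\ell(x)$ that does not depend on the zero-mean parts of the $a_\ell$ has all coefficients zero. Indeed, its coefficients must be constant over the $k>4$ entries of each $a_\ell$.

Suppose two points $e_{i,x}+\delta$ and $e_{i,x'}+\delta'$ of multiplicity 1 have the same form. By this fact, and since the entries of $\nu$ are distinct and nonzero, either $\delta'=\pm\delta$ is a link step or neither is a link step. In the second case, both steps are zero or both are binding steps, because $\omega(0)$ involves $\alpha_j$ for $j\ne i$. In every case $\omega(\delta)=\omega(\delta')$ and $w(\delta)=w(\delta')$. It follows that $\nu(x)=\nu(x')$, so $x=x'$ and the masses agree.

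Suppose two points of multiplicity 2 have the same form. Their second terms agree, by the same fact. Their first terms then agree, so they have the same pair $\{x,x'\}$, because the pair sums of $\nu$ are distinct. A nonzero second term determines $\ell$ and $y$, and hence the point. If the second terms are zero, both are binding points, and both have mass $m(x)+m(x')$.

The forms of multiplicity $k$ are pairwise distinct, because the $\alpha_j$ and the zero-mean parts vary independently and $\bar\nu\ne0$. This proves the claim.

By the choice of the $a_\ell$ in Section V-A, distinct forms take distinct values. The gaps between these values do not depend on $M$ or $\xi$. Define $R_i$ by sorting first by multiplicity and then by the value of the form, both in decreasing order, with ties broken in any fixed way. For large $M$, the errors $O(\xi/\sqrt M)$ cannot reverse a strict comparison. By the claim, the remaining ties are exact. ∎
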